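# A short parabolic proof of the Conlon–Deruelle theorem on expanding Kähler–Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon and Deruelle determined which equivariant resolutions of a Kähler cone carry an asymptotically conical expanding gradient Kähler–Ricci soliton. We give a short proof of their theorem, including uniqueness and the asymptotics with all derivatives. The soliton is a limit of the Kähler–Ricci flow. The proof needs no weighted spaces, no linear theory for the drift Laplacian, and no estimate for the derivative of the potential along the soliton vector field.

## 1. Introduction

### The theorem

Let $(C_0,g_C)$ be a Kähler cone of complex dimension $n$, with radius $r$, Kähler form $\omega_C=\frac i2\partial\bar\partial r^2$ and Ricci form $\rho_C$. Let $\pi:M\to C_0$ be a Kähler resolution, and let $E$ be the preimage of the apex. We identify $M\setminus E$ with the punctured cone and put $r=0$ on $E$, so that $r$ is continuous and proper on $M$.

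Assume that the action of the compact torus $T$ generated by $Jr\partial_r$ extends to $M$. Then $r\partial_r$ extends to a complete real holomorphic vector field $X$. Writing $\rho(\omega)$ for the Ricci form of $\omega$, the expanding soliton equation is
$$\rho(\omega)+\omega-\tfrac12\mathcal L_X\omega=0. \tag{1}$$

**Theorem 1.** *For each $c>0$ the following are equivalent.*

**(N)** *There are a Kähler form $\omega'$ on $M$ and a hermitian metric on $K_M$, with curvature $\Theta$, such that*
$$\int_V(i\Theta)^k\wedge(\omega')^{\dim V-k}>0$$
*for all positive-dimensional irreducible analytic subvarieties $V\subset E$ and all $1\le k\le\dim V$.*

**(S)** *There is a complete Kähler metric $g$ on $M$ solving (1), such that $X$ is a gradient, $\mathcal L_{JX}g=0$, and, as $r\to\infty$,*
$$\big|(\nabla^{g_C})^k\big(g-cg_C+\operatorname{Ric}(g_C)\big)\big|_{g_C}\le C_k\,r^{-4-k}\qquad\text{for all }k\ge0. \tag{2}$$

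*Moreover, $g$ is the only Kähler metric on $M$ that solves (1) and satisfies $|g-cg_C|_{g_C}\to0$ at infinity.*

This contains Theorem A of Conlon–Deruelle [CD]. Their auxiliary hypothesis (b), on $H^1(M)$, $H^{0,1}(M)$ or the zeros of $X$, is not needed.

The arXiv statement of that theorem has the opposite sign in front of $\operatorname{Ric}(g_C)$. This is a misprint. The background metric in [CD] is $c\omega_C-\rho_C$ at infinity, and substituting $\omega=c\omega_C+a\rho_C+O(r^{-4})$, with derivatives, into (1) gives $(1+a)\rho_C=0$.

### Previous work

Siepmann [Si] treated Ricci-flat cones, and Conlon–Deruelle [CD] treated general cones. Conlon–Deruelle–Sun [CDS] identified $M$ with the canonical model of the cone, dispensed with hypothesis (b), and proved a stronger uniqueness theorem up to biholomorphism. Their existence statement rests on the analysis in [CD].

As far as I know, that analysis is the only existing proof of existence. It is a continuity method in weighted Hölder spaces, and it requires:

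- an isomorphism theorem for $\Delta+\frac12X-1$, an operator with unbounded coefficients;
- a weighted $C^0$ estimate for the potential $\varphi$;
- a bound on $X\varphi$, which uses the torus symmetry, followed by $C^2$ and $C^3$ estimates;
- weighted versions of those three estimates, and a weighted bootstrap for all higher derivatives.

The parabolic construction of negative Kähler–Einstein metrics is due to Cao [Ca], and to Chau [Cha] on noncompact manifolds. Lott–Zhang [LZ] related blow-downs of asymptotically conical Kähler–Ricci flows to formal expanding solitons. L. Chen [Ch1, Ch2] proved stability and blow-down theorems for the flow (4) used below. His results assume that $M$ already carries an expanding soliton, which serves as the reference metric.

### What is new

The contribution is the proof. It replaces the list above by Shi's short-time existence theorem, one standard local estimate, and two observations.

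1. **The unbounded drift never has to be estimated.** It enters the second-order estimate only through $(\partial_s-\frac12X)\varphi$, which the equation identifies with the logarithm of a volume ratio, up to bounded terms. So the usual argument for the compact Kähler–Ricci flow (see [TZ, SoW]) bounds the metric using only $\sup|\varphi|$. This gives Theorem 2 below, an existence theorem with no decay or symmetry assumption.
2. **The asymptotics are Taylor's formula.** After rescaling, the region $r\to\infty$ becomes the limit $t\to0$ of a Kähler–Ricci flow on one fixed annulus. All the estimates (2) follow at once from the first-order Taylor formula in $t$.

Uniqueness follows from an explicit potential for the difference of two solitons. The symmetry and the gradient property are then deduced from uniqueness. No result of [CD], [CDS], [Ch1] or [Ch2] is used.

## 2. Conventions and standard tools

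We write $\omega=ig_{j\bar k}\,dz^j\wedge d\bar z^k$ and $\Delta_\omega=\operatorname{tr}_\omega i\partial\bar\partial$. A *Kähler–Ricci flow* is a smooth solution of $\partial_t\sigma=-\rho(\sigma)$.

For a volume form given in holomorphic coordinates by $\Omega=e^\phi dV_{\rm eucl}$, put $i\partial\bar\partial\log\Omega=i\partial\bar\partial\phi$. These are exactly the forms $i\Theta$ of hermitian metrics on $K_M$, and $i\partial\bar\partial\log\omega^n=-\rho(\omega)$. Put $\operatorname{div}_\Omega V=\mathcal L_V\Omega/\Omega$. If $V$ is real holomorphic, then
$$\mathcal L_V(i\partial\bar\partial\log\Omega)=i\partial\bar\partial\operatorname{div}_\Omega V. \tag{3}$$

We use four known results. None of them concerns cones or solitons.

**(A) Numerical criterion** [CT, Theorem 1.1]. Let $E$ be a compact analytic subset of a Kähler manifold $(M,\omega')$, and let $\alpha$ be a closed real $(1,1)$-form on $M$. Suppose $\int_V\alpha^k\wedge(\omega')^{\dim V-k}>0$ for all $V$ and $k$ as in (N). Then $\alpha+i\partial\bar\partial u>0$ near $E$ for some smooth function $u$. As in [CD], this serves only to turn (N) into pointwise positivity near $E$.

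**(B) Short-time existence** [Sh1; Sh2, Theorem 5.1]. A complete Kähler metric with $|\mathrm{Rm}|\le K$ is the initial value of a Kähler–Ricci flow with bounded curvature on a closed time interval of length $\tau(n,K)>0$. In particular, the flow is uniformly equivalent to the initial metric.

**(C) The Aubin–Yau inequality** [Sz, Chapter 3]. If $\hat\omega$ is Kähler with bounded curvature, there is a constant $B_0$ such that every Kähler form $\omega$ satisfies
$$\Delta_\omega\log\operatorname{tr}_{\hat\omega}\omega\ \ge\ -\frac{\operatorname{tr}_{\hat\omega}\rho(\omega)}{\operatorname{tr}_{\hat\omega}\omega}-B_0\operatorname{tr}_\omega\hat\omega .$$

**(D) Local regularity** (compare [ShW]). Let $g(t)$, $0\le t\le\tau$, be a Kähler–Ricci flow on the unit ball $B_1\subset\mathbb C^n$ with $\Lambda^{-1}I\le(g_{j\bar k})\le\Lambda I$. Then its Euclidean spatial derivatives $D^kg$ are bounded

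1. on $B_{1/2}\times[\tau/2,\tau]$, in terms of $n,k,\Lambda,\tau$;
2. on $B_{1/2}\times[0,\tau]$, in terms of $n,k,\Lambda,\|g(0)\|_{C^k(B_1)}$.

Since we need (D) up to the initial time, a proof is included in the appendix.

## 3. A general existence theorem

In this section $(M,\hat\omega)$ is any Kähler manifold and $Y$ is a complete real holomorphic vector field, with flow $\gamma_s$. Later we take $Y=X/2$. Tensors are measured with $\hat\omega$.

**Theorem 2.** *Assume the following.*

- **(H1)** *$\hat\omega$ is complete and has bounded curvature. For some $\Lambda$, every point is the centre of a holomorphic chart onto $B_1$ in which $\Lambda^{-1}I\le(\hat g_{j\bar k})\le\Lambda I$.*
- **(H2)** *$\mathcal L_Y\hat\omega$ is bounded.*
- **(H3)** *There is a smooth proper function $h\ge0$ with $Yh$ and $i\partial\bar\partial h$ bounded.*
- **(H4)** *$\rho(\hat\omega)+\hat\omega-\mathcal L_Y\hat\omega=i\partial\bar\partial F$ for a bounded smooth function $F$.*

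*Then the equation*
$$\partial_s\omega=-\rho(\omega)-\omega+\mathcal L_Y\omega,\qquad\omega(0)=\hat\omega, \tag{4}$$
*has a solution for all $s\ge0$ satisfying*
$$C^{-1}\hat\omega\le\omega(s)\le C\hat\omega \tag{5}$$
*with $C$ independent of $s$. It converges in $C^\infty_{\rm loc}$ to a Kähler form $\omega_\infty=\hat\omega+i\partial\bar\partial\varphi_\infty$ with $\rho(\omega_\infty)+\omega_\infty=\mathcal L_Y\omega_\infty$.*

**Proof.** For $t>0$ define a scaling operator on 2-forms by
$$\mathcal S_t\alpha=t\,\gamma_{-\log t}^*\alpha .$$
Direct differentiation shows that $\omega(s)$ solves the evolution equation in (4) if and only if $\mathcal S_t\,\omega(\log t)$ is a Kähler–Ricci flow. The equation is autonomous, so for each $s$ the family
$$\sigma_s(t)=\mathcal S_t\,\omega(s+\log t),\qquad e^{-s}\le t\le1, \tag{6}$$
is then also a Kähler–Ricci flow. It starts at $\mathcal S_{e^{-s}}\hat\omega$ and ends at $\omega(s)$. By (H2) and Gronwall's inequality, $\mathcal S_t\hat\omega$ is uniformly equivalent to $\hat\omega$ for $t$ in any compact subset of $(0,\infty)$.

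Call a solution of (4) on a compact interval $[0,s_*]$ *admissible* if (5) holds with some constant, possibly depending on $s_*$. By (B), there is an admissible solution on some interval $[0,s_1]$ with $s_1>0$. In Steps 1–3 we consider an arbitrary admissible solution.

**Step 1: the potential.** Put $v=\log(\omega^n/\hat\omega^n)$. By (4) and (H4),
$$(\partial_s-\mathcal L_Y+1)(\omega-\hat\omega)=i\partial\bar\partial(v-F).$$
The function
$$\varphi(s)=\int_0^se^{a-s}\,\gamma_{s-a}^*\big(v(a)-F\big)\,da$$
is smooth and bounded on $M\times[0,s_*]$, and it satisfies
$$(\partial_s-Y+1)\varphi=v-F,\qquad\varphi(0)=0. \tag{7}$$
Hence $e^s\gamma_{-s}^*(\omega-\hat\omega-i\partial\bar\partial\varphi)$ is independent of $s$. It vanishes at $s=0$, so $\omega=\hat\omega+i\partial\bar\partial\varphi$.

**Step 2: the flow is a contraction.** We use the following maximum principle. Let $\tilde\omega(s)\ge\delta\hat\omega$ be Kähler forms, where $\delta>0$, and put $\Box=\partial_s-Y-\Delta_{\tilde\omega(s)}$.

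> **(MP)** Let $w$ be smooth and bounded on $M\times[0,s_*]$. If $w\le a$ at $s=0$, and $\Box w\le0$ wherever $w>a$, then $w\le a$.

To prove this, use (H3) to choose $b>0$ with $\Box(h+bs)>0$. Suppose $w>a$ somewhere. For small $\varepsilon>0$, the function $w-\varepsilon(h+bs)$ then attains a maximum greater than $a$. At that point $s>0$ and $w>a$, so $0\le\Box\big(w-\varepsilon(h+bs)\big)<0$, which is absurd.

Now define
$$P\psi=(\partial_s-Y+1)\psi-\log\frac{(\hat\omega+i\partial\bar\partial\psi)^n}{\hat\omega^n}.$$
Let $\psi_1,\psi_2$ be bounded and smooth, with $\omega_j=\hat\omega+i\partial\bar\partial\psi_j\ge\delta\hat\omega$ and $P\psi_1\le P\psi_2$. Since $\log x\le x-1$,
$$(\partial_s-Y+1)(\psi_1-\psi_2)\le\log(\omega_1^n/\omega_2^n)\le\Delta_{\omega_2}(\psi_1-\psi_2).$$
Applying (MP) to $e^s(\psi_1-\psi_2)$ gives
$$\psi_1-\psi_2\le e^{-s}\sup_M(\psi_1-\psi_2)|_{s=0}.$$

Let $m=\sup|F|$. We have $P\varphi=-F$ and $P(\pm m)=\pm m$. Compare $\varphi$ first with the constants $\pm m$, and then with its own time translates. This gives
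$$|\varphi|\le m,\qquad|\varphi(s')-\varphi(s)|\le me^{-s}\quad\text{for }s'\ge s. \tag{8}$$

**Step 3: the metric bound.** We show that (5) holds with $C$ independent of $s_*$. Let $\Box=\partial_s-Y-\Delta_{\omega(s)}$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega$ with respect to $\hat\omega$.

Since $(\partial_s-\mathcal L_Y)\omega=-\rho(\omega)-\omega$ and $i\partial\bar\partial v=\rho(\hat\omega)-\rho(\omega)$, we have
$$(\partial_s-Y)\operatorname{tr}_{\hat\omega}\omega=-\operatorname{tr}_{\hat\omega}\rho(\omega)-\operatorname{tr}_{\hat\omega}\omega+\langle\mathcal L_Y\hat\omega,\omega\rangle_{\hat\omega},$$
$$\Box v=-n+\operatorname{tr}_{\hat\omega}\mathcal L_Y\hat\omega-\operatorname{tr}_\omega\rho(\hat\omega).$$
Let $w$ be either of the two functions
$$\log\operatorname{tr}_{\hat\omega}\omega=\log\sum_j\lambda_j,\qquad -v=-\sum_j\log\lambda_j .$$
By (C), (H1) and (H2), in both cases
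$$\Box w\le B\Big(1+\sum_j\lambda_j^{-1}\Big),$$
where $B>0$ depends only on $\hat\omega$ and $Y$. On the other hand, (7) and (8) give
$$\Box\varphi=v-F-\varphi-n+\operatorname{tr}_\omega\hat\omega\ \ge\ \sum_j\big(\lambda_j^{-1}+\log\lambda_j\big)-2m-n .$$
No term $Y\varphi$ remains. With $A=B+1$ and $C_1=B+A(2m+n)$, we obtain
$$\Box(w-A\varphi)\le C_1-\sum_j\big(\lambda_j^{-1}+A\log\lambda_j\big). \tag{9}$$

The function $x^{-1}+A\log x$ tends to $+\infty$ both as $x\to0$ and as $x\to\infty$. So the set $K\subset(0,\infty)^n$ on which the right side of (9) is nonnegative is compact. It contains $(1,\dots,1)$.

Regard $w$ as a function of $\lambda$, and put $a=\max_Kw+Am$. At $s=0$ we have $w-A\varphi\le a$. Wherever $w-A\varphi>a$, we have $\lambda\notin K$, and hence $\Box(w-A\varphi)<0$. By (MP) and (8), $w\le a+Am$.

The two choices of $w$ bound $\sum\lambda_j$ from above and $\prod\lambda_j$ from below. This proves (5) with a uniform constant.

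**Step 4: long-time existence and convergence.** Suppose the solution is admissible on $[0,s]$, where $s\ge s_1$. By Step 3, the flow $\sigma_s(t)$ is equivalent to $\hat\omega$ for $e^{-s_1}\le t\le1$, with a constant independent of $s$. By (D1), all derivatives of $\omega(s)=\sigma_s(1)$ are bounded on the half-balls of the charts in (H1), independently of $s$ and of the chart.

In particular, the curvature of $\omega(s)$ is bounded independently of $s$. So (B), applied to $\omega(s)$, extends the solution admissibly by a fixed amount of time. The extension is smooth at the junction, because the equation expresses time derivatives through spatial ones. Thus the solution exists for all $s\ge0$ and satisfies (5).

By (8), $\varphi(s)$ converges uniformly to a function $\varphi_\infty$. The derivative bounds then give $\omega(s)\to\omega_\infty=\hat\omega+i\partial\bar\partial\varphi_\infty$ in $C^\infty_{\rm loc}$. The limit satisfies (5), and $\varphi_\infty$ is smooth because its Laplacian is. Finally, integrate (4) over $[s,s+1]$ and let $s\to\infty$. This gives $-\rho(\omega_\infty)-\omega_\infty+\mathcal L_Y\omega_\infty=0$. ∎

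## 4. Proof of Theorem 1

Return to the resolution $M$ and put $Y=X/2$. The flow $\gamma_s$ multiplies $r$ by $e^{s/2}$, so
$$\mathcal S_t\omega_C=\omega_C,\qquad\mathcal S_t\rho_C=t\rho_C .$$
In this section norms and covariant derivatives are those of $g_C$. Write $t^{-1/2}x$ for the dilate of a point $x$ of the cone. Every 2-form $\beta$ on the cone satisfies
$$|\nabla^k\mathcal S_t\beta|(x)=t^{-k/2}\,|\nabla^k\beta|(t^{-1/2}x). \tag{10}$$
In particular $|\nabla^k\rho_C|=O(r^{-2-k})$.

### 4.1. Existence

Assume (N). By (A) and a partition of unity, there are $\varepsilon\in(0,1)$ and a volume form $\Omega_1$ on $M$ with
$$i\partial\bar\partial\log\Omega_1>0\ \text{ on }\{r\le\varepsilon\},\qquad\Omega_1=\omega_C^n\ \text{ on }\{r\ge1\}.$$
For some $N>0$ we then have $i\partial\bar\partial\log\Omega_1>-Nr^{-2}\omega_C$ on $\{r\ge\varepsilon\}$.

Put $u=\log r$. For any smooth function $\chi$ of one variable,
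$$r^{-2}\omega_C=i\partial\bar\partial u+2\,i\partial u\wedge\bar\partial u,\qquad i\partial\bar\partial\chi(u)=\chi'\,i\partial\bar\partial u+\chi''\,i\partial u\wedge\bar\partial u .$$
Here $i\partial\bar\partial u=r^{-2}(\omega_C-2i\partial r\wedge\bar\partial r)\ge0$, because $|dr|=1$. Choose a smooth convex function $\chi$ such that

- $\chi$ is constant near $-\infty$;
- $\chi'\ge N$ and $\chi''\ge2N$ on $[\log\varepsilon,\infty)$;
- $\chi(u)=\frac c2e^{2u}$ for large $u$.

To do this, first choose the nondecreasing function $\chi'$, which is possible because $ce^{2u}$ outgrows every linear function, and then integrate. Set
$$\Omega=e^{\chi(u)}\Omega_1,\qquad\hat\omega=i\partial\bar\partial\log\Omega .$$
The form $i\partial\bar\partial\chi(u)$ is nonnegative on $M$ and at least $Nr^{-2}\omega_C$ on $\{r\ge\varepsilon\}$. Hence $\hat\omega$ is Kähler. For large $r$,
$$\Omega=e^{cr^2/2}\omega_C^n,\qquad\hat\omega=c\omega_C-\rho_C .$$

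We check the hypotheses of Theorem 2.

- **(H1)** Completeness and bounded curvature follow from the last formula. Uniform charts exist over any compact set. At a point with $r=\ell$ large, take such a chart centred on $\{r=1\}$, move it by the dilation by $\ell$, multiply its coordinates by $\ell$, and restrict to $B_1$.
- **(H2)** For large $r$ we have $\mathcal L_Y\hat\omega=c\omega_C$.
- **(H3)** Take $h=\log r$ for large $r$.
- **(H4)** By (3), the required identity holds with $F=\log(\Omega/\hat\omega^n)-\operatorname{div}_\Omega Y$. For large $r$ we have $\operatorname{div}_\Omega Y=cr^2/2+n$. There $F=\log(\omega_C^n/\hat\omega^n)-n$, so $F$ is bounded.

Theorem 2 now gives a solution
$$\omega_\infty=i\partial\bar\partial\log(e^{\varphi_\infty}\Omega) \tag{11}$$
of (1). It is complete by (5).

### 4.2. Asymptotics

Choose $R$ so that $\hat\omega=c\omega_C-\rho_C$ and $-\frac c2\omega_C\le\rho_C\le\frac c2\omega_C$ on $\{r\ge R\}$. On this set,
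$$\mathcal S_t\hat\omega=c\omega_C-t\rho_C\qquad\text{for all }0<t\le1 .$$
By (5), the Kähler–Ricci flows $\sigma_s$ in (6) are therefore equivalent to $\omega_C$ on $\{r\ge R\}$ throughout their time interval $[t_0,1]$, where $t_0=e^{-s}$. The constant is independent of $s$. Their initial values $\sigma_s(t_0)=c\omega_C-t_0\rho_C$ are locally bounded in every $C^k$, also independently of $s$.

Apply (D2) in finitely many charts around the compact set $\Sigma=\{r=2R\}$. All spatial derivatives of $\sigma_s(t)$ are bounded near $\Sigma$, uniformly in $s$ and $t\in[t_0,1]$. By the flow equation, the same holds for $\partial_t^2\sigma_s$. Taylor's formula in $t$ gives
$$\Big|\nabla^k\Big(\sigma_s(t)-\sigma_s(t_0)+(t-t_0)\,\rho\big(\sigma_s(t_0)\big)\Big)\Big|\le C_kt^2\qquad\text{on }\Sigma .$$

Fix $t\in(0,1]$ and let $s\to\infty$. Then $t_0\to0$, while $\sigma_s(t)\to\mathcal S_t\omega_\infty$ and $\sigma_s(t_0)\to c\omega_C$ smoothly near $\Sigma$. With $\beta=\omega_\infty-c\omega_C+\rho_C$, the limiting inequality is
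$$|\nabla^k\mathcal S_t\beta|\le C_kt^2\qquad\text{on }\Sigma .$$
By (10), $|\nabla^k\beta|\le C_kt^{(4+k)/2}$ on $\{r=2Rt^{-1/2}\}$. This is (2).

### 4.3. Uniqueness

Let $\omega_1,\omega_2$ solve (1), with $|\omega_j-c\omega_C|\to0$ at infinity. Put $\beta=\omega_1-\omega_2$ and $v=\log(\omega_1^n/\omega_2^n)$. Both $|\beta|$ and $v$ tend to zero at infinity. Subtracting the two equations gives $\beta-\mathcal L_Y\beta=i\partial\bar\partial v$. Integrating along the flow of $Y$, we get
$$\beta-\mathcal S_{e^{-a}}\beta=i\partial\bar\partial\int_0^ae^{-s}\,v\circ\gamma_s\,ds .$$

Let $a\to\infty$. The integral converges uniformly on $M$ to the continuous function
$$\psi=\int_0^\infty e^{-s}\,v\circ\gamma_s\,ds,$$
which tends to zero at infinity. By (10), $\mathcal S_{e^{-a}}\beta\to0$ locally uniformly on $M\setminus E$. So $\beta=i\partial\bar\partial\psi$ on $M\setminus E$, in the sense of currents.

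If $b$ is a smooth local potential of $\beta$, then $\psi-b$ is continuous, and it is pluriharmonic off $E$. Proper analytic subsets are removable for locally bounded plurisubharmonic functions [De, Chapter I, §5]. Applying this to $\pm(\psi-b)$ shows that $\psi$ is smooth and that $\beta=i\partial\bar\partial\psi$ on all of $M$.

Differentiating $e^{-a}\psi\circ\gamma_a=\int_a^\infty e^{-s}v\circ\gamma_s\,ds$ at $a=0$ gives
$$\psi-Y\psi=v=\log\frac{(\omega_2+i\partial\bar\partial\psi)^n}{\omega_2^n}.$$
At a positive maximum of $\psi$, the left side would be positive and the right side nonpositive. A negative minimum is excluded in the same way. Hence $\psi=0$ and $\omega_1=\omega_2$.

### 4.4. Symmetry and the gradient property

The torus $T$ acts holomorphically and preserves $X$, $r$ and $\omega_C$. By uniqueness it preserves $\omega_\infty$. So the corresponding metric $g$ satisfies $\mathcal L_{JX}g=0$.

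Let $q$ be the $T$-average of the function $\log(e^{\varphi_\infty}\Omega/\omega_\infty^n)$. By (11), the $T$-invariant volume form $\Omega'=e^q\omega_\infty^n$ satisfies $i\partial\bar\partial\log\Omega'=\omega_\infty$.

Let $Z=\frac12(X-iJX)$, a holomorphic vector field, and put $f=\operatorname{div}_{\Omega'}Z$. The function $f$ is real, because $\mathcal L_{JX}\Omega'=0$. Locally $\Omega'=e^\phi dV_{\rm eucl}$ with $g_{j\bar k}=\partial_j\partial_{\bar k}\phi$, and $f=Z^j\partial_j\phi+\partial_jZ^j$. Hence $\partial_{\bar k}f=g_{j\bar k}Z^j$, which says that $X=\nabla^gf$. This completes the proof that (N) implies (S).

### 4.5. Necessity

Suppose $\omega$ solves (1) and $X=\nabla^gf$. Then $\frac12\mathcal L_X\omega=i\partial\bar\partial f$, so (1) reads $\omega=i\partial\bar\partial\log(e^f\omega^n)$. Thus $\omega=i\Theta$ for a hermitian metric on $K_M$, and (N) holds with $\omega'=\omega$. Theorem 1 is proved. ∎

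## Appendix. Proof of the local estimate (D)

This is the usual argument of Calabi, Bernstein and Shi; compare [ShW]. Put $H=\partial_t-g^{j\bar k}\partial_j\partial_{\bar k}$ and $Q_k=|D^kg|^2_{\rm eucl}$. Below, $\kappa,\kappa'$ and $C$ denote positive constants with the allowed dependence.

We argue by induction on $k$, shrinking the space-time cylinder slightly at each step. Let $\eta\in[0,1]$ be a cutoff that equals 1 on the smaller cylinder and vanishes near the side of the larger one. In case (D1) it also vanishes near the bottom of the larger cylinder. In case (D2) it is independent of $t$, and only the ball is shrunk.

By the Kähler condition, the flow equation $\partial_tg_{p\bar q}=\partial_p\partial_{\bar q}\log\det g$ can be written as
$$Hg_{p\bar q}=-g^{j\bar l}g^{m\bar k}\,\partial_pg_{m\bar l}\,\partial_{\bar q}g_{j\bar k}. \tag{12}$$

**First derivatives.** By (12), the function $U=\sum_pg_{p\bar p}$ satisfies $HU\le-\kappa Q_1$. Regard $\Gamma_{jk}^l=g^{l\bar m}\partial_jg_{k\bar m}$ as a tensor, namely the difference between the connection of $g$ and the flat connection. Then $|\Gamma|_g^2$ is comparable to $Q_1$. Calabi's identity, in the parabolic form of [PSS] (see also [SoW, §2]) and with flat reference metric, is
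$$H|\Gamma|_g^2=-|\nabla\Gamma|_g^2-|\bar\nabla\Gamma|_g^2 .$$
The right side absorbs the cross term coming from the cutoff, so $H(\eta^2|\Gamma|_g^2)\le CQ_1$. Therefore $H(\eta^2|\Gamma|_g^2+AU)\le0$ for large $A$. The maximum principle bounds $Q_1$ on the smaller cylinder.

**Higher derivatives.** Let $k\ge2$, and suppose that $Q_1,\dots,Q_{k-1}$ are bounded. By (12), $HD^jg$ is a sum of products $D^{i_1}g\cdots D^{i_p}g$ with bounded coefficients, where $p\ge2$, each $i_l\ge1$, and $\sum i_l=j+2$. Hence
$$|HD^{k-1}g|\le C\big(Q_k^{1/2}+1\big),\qquad|HD^kg|\le C\big(Q_{k+1}^{1/2}+Q_k+1\big).$$
It follows that
$$HQ_{k-1}\le-\kappa Q_k+C,\qquad HQ_k\le-\kappa Q_{k+1}+C\big(Q_k^{3/2}+1\big).$$

Put $G=(A+Q_{k-1})Q_k$. The cross term in $HG$ is at most
$$CQ_kQ_{k+1}^{1/2}\le\tfrac\kappa2Q_k^2+C'Q_{k+1},$$
with $C'$ independent of $A$. Taking $A=C'/\kappa$ gives $HG\le-\kappa'G^2+C$.

At a positive maximum of $\eta^2G$ after the initial time, we have $\eta\,DG=-2G\,D\eta$. So at that point
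$$0\le H(\eta^2G)\le\eta^2(-\kappa'G^2+C)+CG,$$
which gives $\eta^2G\le C$. At the initial time, $\eta^2G$ is zero in case (D1) and is controlled by $\|g(0)\|_{C^k}$ in case (D2). This bounds $Q_k$ and completes the induction. ∎
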